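\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\le{\leqslant}
\def\ge{\geqslant}


\begin{document}

\title{The triangle versus the cube: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan proved that the Ramsey number of the triangle and the $n$-dimensional hypercube satisfies $r(K_3,Q_n) = \big( 1 + o(1) \big) 2^{n+1}$. We give a short and self-contained proof of this theorem, which uses only greedy embedding and double counting, and needs no structural decomposition of the colouring. One further step recovers their later result that $r(K_3,Q_n) = 2^{n+1} - 1$ for all large $n$.
\end{abstract}

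\maketitle

\section{Introduction}

In 1983, Burr and Erd\H{o}s~\cite{BE} asked for the Ramsey number of the triangle and the hypercube. Here the hypercube $Q_n$ is the graph on $\{0,1\}^n$ whose edges are the pairs at Hamming distance one, and the Ramsey number $r(K_3,Q_n)$ is the least $N$ for which a blue triangle or a red copy of $Q_n$ appears however the edges of $K_N$ are coloured red and blue. Two red cliques of size $2^n - 1$, with only blue edges between them, contain neither, and so
\begin{equation}\label{eq:lower}
r(K_3,Q_n) \, \ge \, 2^{n+1} - 1.
\end{equation}

The same construction is known to be optimal for many sparse connected graphs. Chv\'atal~\cite{Ch} showed this for trees, and Nikiforov and Rousseau~\cite{NR} for large graphs of bounded degeneracy with small separators. The cube is harder to handle, because its degree grows with $n$. Conlon, Fox, Lee and Sudakov~\cite{CFLS} proved that~\eqref{eq:lower} is tight up to a constant factor, and Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan~\cite{Tri} then found the asymptotics. Our purpose is to give a simpler proof of their theorem.

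\begin{thm}\label{thm:main}
As $n \to \infty$,
\[
r(K_3,Q_n) \, = \, \big( 1 + o(1) \big) 2^{n+1}.
\]
\end{thm}

The proof in~\cite{Tri} decomposes the colouring into a part with few blue edges and a sequence of linked systems of red cliques (`snakes'), each with its own scale chosen by the pigeonhole principle. In a second paper~\cite{Cli}, the same authors determined $r(K_s,Q_n)$ exactly for every fixed $s$ and all large $n$, by means of another decomposition, an auxiliary colouring of copies of a smaller cube, and a stability argument. Both proofs also use an embedding lemma which runs through a sequence of iterated logarithms. We shall need none of these. Our argument also gives equality in~\eqref{eq:lower} for large $n$, as we show at the end of Section~\ref{sec:proof}, but we do not treat larger cliques.

Here is the plan. If there is no blue triangle, and no red clique with about $2^n / (\log n)^3$ vertices, then the blue degrees are so small that one round of the method of~\cite{CFLS,Tri} finds a red cube (Section~\ref{sec:sparse}). Otherwise, let $L$ be \emph{any} red clique of that size. The vertices joined in blue to more than half of $L$ form a red clique, so we may assume that there are fewer than $2^n$ of them. This leaves a set $Y$ of more than $2^n$ vertices, each joined in red to at least half of $L$, and in Section~\ref{sec:hub} we show that this alone forces a red cube. We cut $Q_n$ into tiny pieces by removing a small separator, which goes into $L$, and we put the pieces into $Y$ one at a time. Either the unused part of $Y$ contains a red clique with room for the next piece, or its blue degrees are so small that the piece can be embedded greedily. The separator depends on only polylogarithmically many coordinates, and this is what allows us to attach the pieces to $L$ using a red density of just $1/2$.

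The ingredients have the following sources. Embedding a separator and attaching the small components to it is the approach of~\cite{NR}, where it is carried out with the regularity lemma and dependent random choice. Breaking up the cube by orthogonal cuts is due to Beineke, Goddard, Hamburger, Kleitman, Lipman and Pippert~\cite{Int}; see also~\cite{BMW}. Lemma~\ref{lem:link} is a simple deterministic form of dependent random choice (see~\cite{FS}), and the idea of crossing between two sets one small subcube at a time appears in~\cite{Cli}. What we add is the observation that, when these ideas are combined, a single arbitrary clique can replace the decomposition.

\medskip
\noindent \textbf{Notation:} Logarithms are to base $2$, and $n$ is always sufficiently large. Let $d$ be the least odd integer with $d \ge 4 \log n$, and put
\[
q \, = \, 2^{n-d} \, \le \, \frac{2^n}{n^4} \qquad \text{and} \qquad m \, = \, d^{10}.
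\]
Throughout, $G$ is a complete graph whose edges are coloured red and blue with no blue triangle, and $G_R$ is its red subgraph. To \emph{embed} a set $A \subset V(Q_n)$ is to map it injectively to $V(G)$ so that every edge of $Q_n$ inside $A$ goes to a red edge. A vertex of $G$ is \emph{free} if it has not yet been used as an image. For a set $A$ of vertices of a cube, the \emph{boundary} $\partial A$ consists of the vertices outside $A$ with a neighbour in $A$.

\section{An embedding lemma for colourings without large red cliques}\label{sec:sparse}

We first dispose of the colourings whose red cliques are all small. The argument is that of~\cite[Section~2]{Tri}, itself based on~\cite{CFLS}, but we need it at only one scale.

\begin{prop}\label{prop:sparse}
If $G$ has at least $2^{n+1} - 1$ vertices, and every red clique has fewer than $2^n / d^3$ vertices, then $Q_n \subset G_R$.
\end{prop}

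Since $G$ has no blue triangle, every blue neighbourhood is a red clique. This has the following consequence, which we shall use again in Section~\ref{sec:hub}.

\begin{lemma}\label{lem:greedy}
Let $A, A' \subset V(Q_n)$ be disjoint, and suppose that $A$ has been embedded. Let $U$ be a set of free vertices containing no red clique of size $s$. If $|U| \ge |A'| + ns$, then the embedding extends to $A \cup A'$, with $A'$ mapped into $U$.
\end{lemma}

\begin{proof}
Every vertex of $G$ has fewer than $s$ blue neighbours in $U$. Embed the vertices of $A'$ in any order. At each step fewer than $|A'|$ vertices of $U$ have been used, and the embedded neighbours of the current vertex rule out at most $ns$ others.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
For a set $S \subset V(G)$ of size $3q/2$, let $D(S)$ be the set of vertices with more than $q/(2d)$ blue neighbours in $S$. All blue degrees are less than $2^n/d^3$, so double counting gives
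\begin{equation}\label{eq:bad}
|D(S)| \, \le \, \frac{3q}{2} \cdot \frac{2^n}{d^3} \cdot \frac{2d}{q} \, = \, \frac{3 \cdot 2^n}{d^2}.
\end{equation}
Split $V(Q_n)$ into subcubes $C_1,\ldots,C_{2^d}$ of size $q$ according to the first $d$ coordinates, and for $i \ne j$ write $i \sim j$ if some edge joins $C_i$ to $C_j$. Each index is related in this way to exactly $d$ others. Choose $0 \le k \le 2^d$ as large as possible such that there are disjoint red cliques $S_1,\ldots,S_k$ of size $3q/2$ with
\begin{equation}\label{eq:sequence}
S_j \cap D(S_i) = \emptyset \qquad \text{whenever } i < j \text{ and } i \sim j.
\end{equation}

We embed $C_i$ into $S_i$, vertex by vertex, for $i = k, k-1, \ldots, 1$. A vertex of $C_i$ has $d$ neighbours outside $C_i$, and by~\eqref{eq:sequence} each of those already embedded rules out at most $q/(2d)$ vertices of $S_i$. Its neighbours inside $C_i$ impose no condition, as $S_i$ is a red clique. Thus at most $q/2$ vertices of $S_i$ are ruled out and fewer than $q$ have been used, so an image is available.

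If $k = 2^d$ then we have finished. If not, obtain $U$ from $V(G)$ by deleting $S_1,\ldots,S_k$, together with the sets $D(S_i)$ for which $i \le k$ and $i \sim k+1$. By the choice of $k$, there is no red clique of size $3q/2$ in $U$. Moreover, by~\eqref{eq:bad} and since $kq \le 2^n$,
\[
|U| \, \ge \, 2^{n+1} - 1 - \frac{3kq}{2} - \frac{3 \cdot 2^n}{d} \, \ge \, (2^n - kq) + 2^{n-2} \, \ge \, (2^n - kq) + n \cdot \frac{3q}{2}.
\]
Lemma~\ref{lem:greedy} now embeds the remaining $2^n - kq$ vertices of the cube into $U$.
\end{proof}

\section{An embedding lemma for colourings with a hub}\label{sec:hub}

We now describe how a large red clique will be used.

\begin{defn}
A red clique $L$ is a \emph{hub} for a set $Y \subset V(G) \setminus L$ if $|L| \ge 2^n / d^3$, and every vertex of $Y$ has at least $|L|/2$ red neighbours in $L$.
\end{defn}

\begin{prop}\label{prop:hub}
If some set $Y$ with $|Y| \ge 2^n + (n+1)q$ has a hub, then $Q_n \subset G_R$.
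\end{prop}

The first two lemmas concern the small cube $Q_m$. We begin by cutting it up.

\begin{lemma}\label{lem:cut}
There is a partition $V(Q_m) = Z \cup A_1 \cup \cdots \cup A_{2^d}$ such that $|Z| \le 2^m / (4d^3)$, each $A_i$ has fewer than $2^{m-d}$ vertices, and vertices in different sets $A_i$ are at distance at least $3$.
\end{lemma}

\begin{proof}
Divide the $m$ coordinates into $d$ blocks of odd length $b = d^9$. Say that a vertex is \emph{low} on a block if it has at most $(b-3)/2$ ones there, and \emph{high} if it has at least $(b+3)/2$. Let $Z$ consist of the vertices which are neither low nor high on some block. Since $\binom{b}{j} \le 2^b / \sqrt{b}$ for every $j$, we have
\[
|Z| \, \le \, d \cdot \frac{2}{\sqrt{b}} \cdot 2^m \, \le \, \frac{2^m}{4d^3}.
\]
Sort the other vertices into $2^d$ classes $A_i$, according to the set of blocks on which they are high. By symmetry the classes have equal size, and this is less than $2^{m-d}$ because $Z \ne \emptyset$. Given vertices in two different classes, there is a block on which one is low and the other is high, so they differ in at least three coordinates.
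\end{proof}

Next, since $m^2$ is much smaller than $n$, a constant red density is enough to accommodate the edges leaving any subset of $Q_m$.

\begin{lemma}\label{lem:link}
Let $T,W \subset V(G)$ be disjoint, with $|T| = 2^{m+3}$ and $|W| \ge 2^{n/2}$, and suppose that every vertex of $T$ has at least $|W|/4$ red neighbours in $W$. Then for every $A \subset V(Q_m)$ there are injections $A \to T$ and $\partial A \to W$ which send all edges between $A$ and $\partial A$ to red edges.
\end{lemma}

\begin{proof}
Call a non-empty set of at most $m$ vertices of $T$ \emph{poor} if it has fewer than $2^m$ common red neighbours in $W$. Let $W'$ be obtained from $W$ by deleting the common red neighbours of every poor set. Then
\[
|W \setminus W'| \, \le \, |T|^m \cdot 2^m \, = \, 2^{m^2 + 4m} \, \le \, |W|/8,
\]
so every vertex of $T$ has at least $|W|/8$ red neighbours in $W'$. By averaging, some $w \in W'$ has at least $|T|/8 = 2^m$ red neighbours in $T$, and we map $A$ injectively into these. The image contains no poor set, since $w$ was not deleted. Hence, for each $x \in \partial A$, the images of the (at most $m$) neighbours of $x$ in $A$ have at least $2^m$ common red neighbours in $W$. As $|\partial A| \le 2^m$, we can choose a different one of these for each $x$.
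\end{proof}

We now lift the partition of Lemma~\ref{lem:cut} to $Q_n$, defining the \emph{separator} and the \emph{pieces} by
\[
\Sigma \, = \, Z \times \{0,1\}^{n-m} \qquad \text{and} \qquad P_i \, = \, A_i \times \{0,1\}^{n-m}.
\]
Different pieces are at distance at least $3$, so their boundaries $\partial P_i = \partial A_i \times \{0,1\}^{n-m}$ are pairwise disjoint subsets of $\Sigma$. If $L$ is a hub, then
\begin{equation}\label{eq:sizes}
|\Sigma| \, \le \, |L|/4 \qquad \text{and} \qquad |P_i| \, \le \, q - 2^{n-m}.
\end{equation}

\begin{lemma}\label{lem:piece}
Let $L$ be a hub for $Y$, and let $1 \le i \le 2^d$. Suppose that $\bigcup_{j < i} (P_j \cup \partial P_j)$ has been embedded, with the pieces in $Y$ and their boundaries in $L$. If at least $(n+1)q$ vertices of $Y$ are free, then the embedding extends to $P_i \cup \partial P_i$, with $P_i$ in $Y$ and $\partial P_i$ in $L$.
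\end{lemma}

\begin{proof}
No vertex of $\partial P_i$ has a neighbour in another piece, so every new edge which does not meet $P_i$ will lie inside the red clique $L$. We therefore need only consider the edges which meet $P_i$. Let $U$ be the set of free vertices of $Y$. If $U$ contains no red clique of size $q$, then map $\partial P_i$ to arbitrary free vertices of $L$, and embed $P_i$ into $U$ by Lemma~\ref{lem:greedy}.

Suppose instead that $K \subset U$ is a red clique of size $q$. We shall map $P_i$ into $K$, so that only the edges between $P_i$ and $\partial P_i$ matter. Each of these joins $A_i \times \{z\}$ to $\partial A_i \times \{z\}$ for some $z \in \{0,1\}^{n-m}$, so we may deal with the values of $z$ separately, one after another.

When we come to $z$, at least $2^{n-m}$ vertices of $K$ are still free, by~\eqref{eq:sizes}; let $T$ consist of $2^{m+3}$ of them. Let $W$ be the set of free vertices of $L$. At most $|\Sigma| \le |L|/4$ vertices of $L$ have been used, so $|W| \ge 3|L|/4 \ge 2^{n/2}$, and every vertex of $T$ has at least $|L|/4 \ge |W|/4$ red neighbours in $W$. Lemma~\ref{lem:link} now places $A_i \times \{z\}$ in $T$ and $\partial A_i \times \{z\}$ in $W$, with all the edges between them red.
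\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hub}]
Let $L$ be a hub for $Y$. We never use more than $2^n$ vertices, so at least $(n+1)q$ vertices of $Y$ are always free. Hence Lemma~\ref{lem:piece} embeds all of the pieces in $Y$, and their boundaries in $L$. Each remaining vertex of the cube lies in $\Sigma$, as do all of its neighbours. We may therefore map these vertices to arbitrary free vertices of $L$, of which there are enough by~\eqref{eq:sizes}.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to observe that a large red clique is a hub for a large set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:lower}, and since $d \to \infty$, it is enough to show that $Q_n \subset G_R$ whenever $G$ has at least $(1 + d^{-3}) 2^{n+1}$ vertices. By Proposition~\ref{prop:sparse}, we may assume that there is a red clique $L$ of size $\lceil 2^n / d^3 \rceil$.

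Let $X$ be the set of vertices with more than $|L|/2$ blue neighbours in $L$. Any two vertices of $X$ have a common blue neighbour, so $X$ is a red clique. If $|X| \ge 2^n$ then $X$ contains a red copy of $Q_n$, so assume that $|X| \le 2^n - 1$. Now $L$ is a hub for $Y = V(G) \setminus (L \cup X)$, and
\[
|Y| \, \ge \, 2^n + \frac{2^n}{d^3} \, \ge \, 2^n + (n+1)q.
\]
Thus $Q_n \subset G_R$, by Proposition~\ref{prop:hub}.
\end{proof}

The proof above leaves three quarters of the hub empty. Although it is not needed for Theorem~\ref{thm:main}, we finish by showing that filling this space gives the triangle case of the main theorem of~\cite{Cli}.

\begin{thm}
If $n$ is sufficiently large, then $r(K_3,Q_n) = 2^{n+1} - 1$.
\end{thm}

\begin{proof}
Let $G$ have $2^{n+1} - 1$ vertices. Arguing as above, we may assume that there is a set $Y$ with a hub $L$, where now $|Y| \ge 2^n - |L|$. Shrink $Y$ so that equality holds, and apply Lemma~\ref{lem:piece} for as long as possible. The union $R$ of the pieces which have not been embedded satisfies
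\[
|R| \, \ge \, 2^n - |\Sigma| - |Y| \, \ge \, 3|L|/4.
\]
In particular we did not run out of pieces, so the number $t$ of free vertices of $Y$ is less than $(n+1)q$, and hence $n^2 t \le 2^{n+1}/n \le |L|/4$.

A ball of radius $2$ in $Q_n$ has at most $n^2$ vertices, so we can greedily choose $x_1,\ldots,x_t \in R$ at pairwise distance at least $3$. These vertices are also at distance at least $3$ from the embedded pieces, so their closed neighbourhoods are disjoint from each other and from everything embedded so far. Map $x_1,\ldots,x_t$ onto the free vertices of $Y$, and map the $n$ neighbours of each $x_j$ to free red neighbours in $L$ of the image of $x_j$. This is possible because, even at the end, at most $|\Sigma| + nt \le |L|/2$ vertices of $L$ have been used.

Now $Y$ is full and $|Y| + |L| = 2^n$, so the rest of the cube can be mapped bijectively to the rest of $L$. Every edge of the cube with an end mapped to $Y$ has already been sent to a red edge, and all the others are mapped into the red clique $L$.
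\end{proof}

\end{document}
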